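\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\Lo}{\mathbb{L}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Relative nullity and the Weingarten formula]{Relative nullity in hyperbolic space\\ and the Weingarten formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C40; Secondary 53C42}
\keywords{complete submanifolds, relative nullity, hyperbolic space}

\begin{abstract}
Canevari, de Freitas, Guimar\~aes, Manfio and dos Santos proved that the second fundamental form of a complete submanifold of hyperbolic space is not bounded away from zero if the relative nullity is large compared with the square of the conullity. We give a short, self-contained proof. It applies the Weingarten formula to one normal field along two curves. This single step replaces the Riccati equation, the integration of the Codazzi equation and the completeness theorem for the nullity leaves. A few more lines show that it suffices for the nullity to exceed the conullity.
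\end{abstract}

\maketitle

\section{Introduction}

Let $\alpha$ be the second fundamental form of an isometric immersion of $M^n$ into a space form. Its kernel $\Delta(x)$ at a point $x$ is the relative nullity subspace, and $\nu(x)=\dim\Delta(x)$ is the index of relative nullity of Chern-Kuiper \cite{CK}. We write
\[
\nu_0=\min\nu,\qquad \nu_0^\perp=n-\nu_0 .
\]
The open set where $\nu=\nu_0$ is ruled by totally geodesic leaves tangent to $\Delta$, and these are complete when $M^n$ is (Ferus \cite{Fe71}). In the sphere this leaves little room for relative nullity \cite{Fe70}. Hyperbolic space is more flexible, as the many isometric immersions of $\Hy^n$ into $\Hy^{n+1}$ show \cite{Fe73}, and there the restriction is an asymptotic one.

The usual tool in this subject is the splitting tensor of Rosenthal \cite{Ro}, which obeys a Riccati equation along the leaves (see Abe \cite{Ab}). Canevari, de Freitas, Guimar\~aes, Manfio and dos Santos \cite{C} solved that equation, and then the linear equation for the shape operators that comes from the Codazzi equation. Together with the completeness of the leaves, the resulting formula gave them Theorem \ref{thm:main} below.

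The purpose of this note is to prove their theorem without either differential equation and without quoting the completeness of the leaves. Slide a short curve a distance $t$ along the leaves. In the hyperboloid model the normal spaces do not move, so a normal field along the old curve is also a normal field along the new one. Its derivative is unchanged. Hence, if sliding stretches the velocity of the curve, the shape operator must shrink to compensate. The same identity shows that the rank of $\alpha$ cannot drop in finite time.

Several ingredients have a history. The constancy of the normal space along the leaves underlies the Gauss parametrization of Dajczer-Gromoll \cite{DG} and the projective theory of degenerate Gauss maps (see Akivis-Goldberg \cite{AG}), where linear matrix pencils like the one in \eqref{eq:key} are classical. Our continuity argument for completeness is an explicit form of the one of Olmos-Vittone \cite{OV}, who use Jacobi fields with constant image under the Gauss map. Formula \eqref{eq:key} itself is in \cite{C}, and the dimension count that ends the proof of Theorem \ref{thm:main} is a variant of the count made there.

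\subsection{High index of relative nullity}
In the terminology of \cite{C}, an immersion has \emph{extrinsic geometry bounded away from zero} if $\inf\|\alpha\|>0$.

\begin{theorem}[{\cite[Theorem 1]{C}}]\label{thm:main}
If $M^n$ is complete and $f:M^n\to\Hy^m$ is an isometric immersion with $\nu_0\geq\nu_0^\perp(\nu_0^\perp+1)/2$, then $\inf\|\alpha\|=0$.
\end{theorem}

Replacing the dimension count by a midpoint argument gives a linear bound, which appears to be new. It contains Theorem \ref{thm:main} whenever $\nu_0^\perp\geq2$.

\begin{theorem}\label{thm:linear}
If $M^n$ is complete and $f:M^n\to\Hy^m$ is an isometric immersion with $\nu_0>\nu_0^\perp$, then $\inf\|\alpha\|=0$.
\end{theorem}

A hypersurface of $\Hy^5$ described in Section \ref{sec:example} shows that the strict inequality cannot be relaxed when $\nu_0^\perp=2$.

\subsection{Nonpositive extrinsic curvature}
The next statement is Theorem 2 and Corollary 1 of \cite{C}, with their hypothesis $n\geq2p^2+3p$ weakened to a linear one.

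\begin{corollary}\label{cor}
Suppose that $M^n$ is complete, that $f:M^n\to\Hy^{n+p}$ has nonpositive extrinsic curvature and that $n\geq4p+1$. Then $\inf\|\alpha\|=0$. If moreover the mean curvature vector has constant length, then $f$ is minimal.
\end{corollary}

\section{Proofs}

We view $\Hy^m$ as the hyperboloid $\langle y,y\rangle=-1$, $y_0>0$, in Lorentz space $\Lo^{m+1}$. The tangent space $T_xM$ and the normal space $N(x)$ of $f$ in $\Hy^m$ are then subspaces of $\Lo^{m+1}$, and we omit $f_*$. With $\partial$ denoting the ordinary derivative, the Gauss and Weingarten formulas read
\begin{equation}\label{eq:GW}
\partial_XY=\nabla_XY+\alpha(X,Y)+\langle X,Y\rangle f,
\qquad
\partial_X\xi=-A_\xi X+\nabla^\perp_X\xi .
\end{equation}
They hold for fields along any smooth curve, $X$ being its velocity. We write $A^x_\xi$ to indicate the base point. These operators are symmetric and their common kernel is $\Delta(x)$, so their images span $\Delta^\perp(x)$.

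On the open set $U=\{\nu=\nu_0\}$ the distribution $\Delta$ is smooth. For sections $S,T$ of $\Delta$, the Codazzi equation gives
\[
\alpha(X,\nabla_ST)=-(\nabla_S\alpha)(X,T)=-(\nabla_X\alpha)(S,T)=0 .
\]
Thus $\Delta$ is a totally geodesic distribution, and a unit speed geodesic $\gamma$ in $U$ that starts tangent to $\Delta$ stays tangent to it. By \eqref{eq:GW} we have $(f\circ\gamma)''=f\circ\gamma$, and parallel normal fields along $\gamma$ are constant vectors. Therefore
\begin{equation}\label{eq:ruling}
f(\gamma(t))=\cosh t\,f(\gamma(0))+\sinh t\,\gamma'(0),
\qquad N(\gamma(t))=N(\gamma(0)).
\end{equation}

Fix $x\in U$ and put $E=\Delta^\perp(x)$. The \emph{splitting tensor} $C_T:E\to E$ sends $X$ to the $E$-component of $-\nabla_XT$, where $T$ is a local section of $\Delta$. By the Leibniz rule it depends only on $T(x)$, and linearly so. We need nothing about it beyond this definition.

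\begin{proposition}\label{prop:key}
Let $M^n$ be complete, let $T\in\Delta(x)$ be a unit vector, and set $\gamma(t)=\exp_x(tT)$ and $J(t)=\cosh t\,I-\sinh t\,C_T$. For all $t\geq0$ we have $N(\gamma(t))=N(x)$, $\Delta^\perp(\gamma(t))=E$ and
\begin{equation}\label{eq:key}
A^{\gamma(t)}_\xi J(t)=A^x_\xi\quad\text{on $E$, for all }\xi\in N(x).
\end{equation}
In particular, $J(t)$ is invertible and $\|\alpha_{\gamma(t)}\|\leq\|J(t)^{-1}\|\,\|\alpha_x\|$.
\end{proposition}

\begin{proof}
Let $X\in E$ and $\xi\in N(x)$. Take a curve $\sigma(s)$ in $U$ with $\sigma(0)=x$ and $\sigma'(0)=X$. Along it, extend $T$ to a unit field $T(s)$ in $\Delta$, and $\xi$ to a normal field $\xi(s)$. Slide the curve to $\sigma_t(s)=\exp_{\sigma(s)}(tT(s))$.

Suppose that $\gamma([0,t])\subset U$. For small $s$ the geodesic from $\sigma(s)$ to $\sigma_t(s)$ also lies in $U$, so \eqref{eq:ruling} applies to it. Hence $\sigma_t'(0)=\cosh t\,X+\sinh t\,\nabla_XT$, and \emph{the same function $\xi(s)$ is a normal field along both $\sigma$ and $\sigma_t$}. Compute the component of $-\xi'(0)$ orthogonal to $N(\gamma(t))=N(x)$ by the Weingarten formula, once along each curve:
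\begin{equation}\label{eq:twice}
A^{\gamma(t)}_\xi\bigl(\cosh t\,X+\sinh t\,\nabla_XT\bigr)=A^x_\xi X .
\end{equation}

By continuity, $N(\gamma(t))=N(x)$ and \eqref{eq:twice} remain true if we only assume $\gamma([0,t))\subset U$. As $X$ and $\xi$ vary, the right side of \eqref{eq:twice} spans $E$, while the left side stays in $\Delta^\perp(\gamma(t))$. Since $\dim E$ is the largest dimension of $\Delta^\perp$ on $M^n$, we get $\Delta^\perp(\gamma(t))=E$ and $\gamma(t)\in U$. So $\gamma$ has no first exit time from $U$, and all of this holds for every $t\geq0$.

Now $A^{\gamma(t)}_\xi$ depends only on the $E$-component of its argument, which turns \eqref{eq:twice} into \eqref{eq:key}. Finally, $J(t)$ is injective because the $A^x_\xi$ have no common kernel in $E$. Thus $A^{\gamma(t)}_\xi=A^x_\xi J(t)^{-1}$ on $E$, and the estimate follows.
\end{proof}

Both theorems are trivial for $\nu_0^\perp=0$, so we assume $E\neq0$.

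\begin{proof}[Proof of Theorem \ref{thm:main}]
The linear map $T\mapsto C_T+C_T^*$ takes $\Delta(x)$ to the space of symmetric endomorphisms of $E$, whose dimension is at most $\nu_0$. So it has a nonzero kernel or is onto. Either way, some unit vector $T$ satisfies $C_T+C_T^*\leq0$. Then $\langle J(t)X,X\rangle\geq\cosh t\,|X|^2$ for $t\geq0$, and Proposition \ref{prop:key} gives
\[
\|\alpha_{\gamma(t)}\|\leq\frac{\|\alpha_x\|}{\cosh t}\longrightarrow0 .\qedhere
\]
\end{proof}

This completes the proof of the theorem of \cite{C}. The rest of the note consists of additions.

\begin{proof}[Proof of Theorem \ref{thm:linear}]
Since $J(t)=\cosh t\,(I-C_{(\tanh t)T})$, Proposition \ref{prop:key} shows that $I-C_S$ is invertible whenever $|S|<1$. It also shows that $\|\alpha_{\gamma(t)}\|=O(e^{-t})$ if $I-C_T$ is invertible. Suppose, then, that $I-C_T$ is singular for every $T$ in the unit sphere of $\Delta(x)$.

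On the open subset of this sphere where the rank of $I-C_T$ is largest, we can locally choose a unit vector $X(T)\in\ker(I-C_T)$ depending smoothly on $T$. The map $T\mapsto X(T)$ goes from a manifold of dimension $\nu_0-1$ to one of smaller dimension $\nu_0^\perp-1$, so it is not injective. Hence $C_{T_1}X=X=C_{T_2}X$ for some $X\neq0$ and distinct unit vectors $T_1,T_2$. Their midpoint $S$ satisfies $|S|<1$ and $C_SX=X$, a contradiction.
\end{proof}

When the $C_T$ are symmetric, the algebraic fact just proved says that a linear matrix inequality describing the unit ball of $\R^k$, $k\geq2$, has size at least $k$. That case is due to Li-Shu \cite{LS}, who also compare dimensions, after partial results of Kummer \cite{Ku}.

\begin{proof}[Proof of Corollary \ref{cor}]
Florit \cite{Fl} proved that $\nu\geq n-2p$ for a submanifold of codimension $p$ with nonpositive extrinsic curvature. Hence $\nu_0\geq2p+1>\nu_0^\perp$, and Theorem \ref{thm:linear} applies. The last assertion follows because the mean curvature vector has length at most $\|\alpha\|/\sqrt n$.
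\end{proof}

The other results of \cite{C} rest on a version of \eqref{eq:key} for any space form $\mathbb{Q}^m_c$ and any totally geodesic distribution $D\subset\Delta$. The same argument proves it. Let $u,v$ be the solutions of $y''+cy=0$ with $u(0)=v'(0)=1$ and $u'(0)=v(0)=0$, and let $C$ now be the splitting tensor of $D$.

\begin{proposition}[{the formulas of \cite[Proposition 1]{C}}]\label{prop:general}
Let $f:M^n\to\mathbb{Q}^m_c$ be an isometric immersion and $D\subset\Delta$ a smooth totally geodesic distribution on an open set $V$. Let $\gamma:[0,b)\to V$ be a unit speed geodesic with $T=\gamma'(0)\in D$. Then $J(t)=u(t)I-v(t)C_T$ is invertible on $[0,b)$ and, up to parallel transport along $\gamma$,
\[
A^{\gamma(t)}_\xi=A^{\gamma(0)}_\xi J(t)^{-1},\qquad C_{\gamma'(t)}=-J'(t)J(t)^{-1}\qquad\text{on }D^\perp .
\]
\end{proposition}

\begin{proof}
Use the standard model of $\mathbb{Q}^m_c$ in a flat space, so that the term $\langle X,Y\rangle f$ in \eqref{eq:GW} becomes $-c\langle X,Y\rangle f$. The bundle $D^\perp$ is parallel along $\gamma$. By \eqref{eq:GW}, its parallel sections are constant vectors, as are parallel normal fields. So $E=D^\perp$ and $N$ are fixed subspaces along $\gamma$, on which parallel transport is the identity.

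Slide $\sigma$ as before, with $T(s)\in D$. Then $f\circ\sigma_t=u(t)f\circ\sigma+v(t)T(s)$, so the $E$-component of $\sigma_t'(0)$ is $J(t)X$. The Weingarten formula gives $A^{\gamma(t)}_\xi J(t)=A^{\gamma(0)}_\xi$. Next, $u'(t)f\circ\sigma+v'(t)T(s)$ is a section of $D$ along $\sigma_t$ that extends $\gamma'(t)$. The $E$-component of its derivative at $s=0$ is $J'(t)X$. Since $D$ is totally geodesic, this component also equals $-C_{\gamma'(t)}J(t)X$. Lastly, $(v'I+vC_{\gamma'})J=v'J-vJ'=I$, so $J$ is invertible.
\end{proof}

\section{Tsukada's hypersurface}\label{sec:example}

We show that Theorem \ref{thm:linear} fails for $\nu_0=\nu_0^\perp=2$. The example is the exceptional curvature homogeneous hypersurface of $\Hy^5$ found by Tsukada \cite{Ts} (see also Bryant-Florit-Ziller \cite{BFZ}). The following description makes it easy to check.

Identify $\Lo^6$ with the real symmetric $3\times3$ matrices, with inner product $\langle P,Q\rangle=\tr PQ-\tr P\tr Q$, and let
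\[
M^4=\{Q:\ \langle Q,Q\rangle=-1,\ \tr Q>0,\ \det Q=0\}\subset\Hy^5 .
\]
Conjugation by $SO(3)$ is isometric and takes any point of $M^4$ to some $Q_0=\diag(a,b,0)$ with $a,b>0$ and $2ab=1$. Near $Q_0$, write $Q=\left(\begin{smallmatrix}B&w\\ w^*&z\end{smallmatrix}\right)$ with $B$ of size $2\times2$. Then $M^4$ is cut out of $\Hy^5$ by $z=w^*B^{-1}w$. The unit vector $\xi=\diag(-1,-1,1)/\sqrt2$ satisfies $\langle Q,\xi\rangle=\sqrt2\,z$. So $M^4$ is a smooth hypersurface with normal $\xi$ at $Q_0$, and it is complete because it is closed in $\Hy^5$.

For a curve in $M^4$ through $Q_0$ we have there
\[
\langle Q'',\xi\rangle=2\sqrt2\,\bigl((w_1')^2/a+(w_2')^2/b\bigr).
\]
The $w$-directions are orthogonal to the block diagonal matrices and have squared length $2|w|^2$. Hence the principal curvatures are $\sqrt2/a$, $\sqrt2/b$, $0$, $0$. The first two have product $4$, so $\nu\equiv2$ and $\|\alpha\|^2\geq8$ everywhere. We do not know whether Theorem \ref{thm:linear} is sharp for $\nu_0^\perp\geq3$.

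\begin{remark}
Along the geodesic $\diag(e^t,e^{-t},0)/\sqrt2$ the nonzero principal curvatures are $2e^{-t}$ and $2e^t$, with fixed principal directions $X_1$ and $X_2$. By \eqref{eq:key}, $C_TX_1=-X_1$ and $C_TX_2=X_2$. Thus $X_1+X_2$ lies outside the $1$-eigenspace of $C_T$, yet $A_\xi(X_1+X_2)$ is unbounded. So the decay asserted for all such vectors in \cite[Proposition 1(ii)]{C} does not hold in general. This does not affect the theorems of \cite{C}, which use decay only when $1$ is not an eigenvalue.
\end{remark}

\end{document}
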